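\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Spontaneous formation of an inhomogeneous background and its influence on the deconfinement phase transition in the Friedberg-Lee model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Friedberg-Lee model in a sphere with an inhomogeneous sigma background. We use the mean field approximation without the Dirac sea and keep the complete quark spectrum. An earlier numerical study with two partial waves found that an imposed background can turn the first order deconfinement transition into a crossover in a small sphere. We show that the transition can be removed without a small volume, and even without imposing the background. First, an imposed background whose variance exceeds an explicit threshold gives a crossover in the infinite volume limit. Second, and this is our main result, the interface between the two homogeneous phases has a negative tension. For the standard parameters an exactly solvable wall gives $\Sigma<-0.8\,{\rm MeV/fm^2}$, whereas the usual local approximation gives a positive value. In an interval around the homogeneous critical temperature a periodic background therefore lies below both homogeneous phases, by a grand potential density which stays finite at infinite volume. The direct first order transition between these phases does not take place in equilibrium. The same holds for any potential with coexisting massless and massive phases if the Yukawa coupling is strong enough.
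\end{abstract}
\maketitle

\section{Introduction}
The matter produced in a heavy ion collision is neither infinite nor uniform, while the phase diagrams of effective quark models are usually computed with constant fields. It is therefore important to know whether a first order transition found with constant fields survives when the fields vary in space. At high baryon density it often does not, because modulated chiral condensates cover the first order line \cite{Nickel,Buballa}. The Friedberg-Lee (FL) model \cite{FL} poses the same question at zero density, where its mean field approximation (MFA) gives a strong first order deconfinement transition near $120$ MeV.

The closest earlier work is that of Li, Shu and Li \cite{LSL}. They imposed a Woods-Saxon well of the sigma field inside a sphere of radius $R$. They treated the boundary by the multiple reflection expansion \cite{MRE} and the well by the phase shift method \cite{Phase}, keeping the Born subtracted s and p waves and dropping the discrete bound state terms. Numerically they found that the transition is weakened, and becomes a crossover for a wide well at $R=3$ fm. Their correction falls as $1/R^3$, and the crossover is lost above about $10$ fm. Self-consistent bubbles in the same model were computed by Zhou, Shu and Mao \cite{Zhou}, who obtained surface tensions of up to about $7\,{\rm MeV/fm^2}$. As is common in such calculations \cite{Palhares}, the quarks entered only through the local effective potential, which makes the tension positive by construction.

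There are also older indications that a homogeneous plasma may be unstable. Mardor and Svetitsky \cite{MS} found in the MIT bag model that a negative curvature energy favors hadronic bubbles, and this ``Swiss cheese'' picture was examined further in Refs.~\cite{Lana,Neergaard}. In that model the wall is a boundary condition and carries no field energy. A negative surface energy has also been discussed in a Ginzburg-Landau model of confinement \cite{GL}, and has been assumed in a gas of bags in order to describe the crossover \cite{Bugaev}.

Here we use the model, the parameters and the MFA of Ref.~\cite{LSL}, but make no approximation to the quark spectrum. For imposed backgrounds we derive a sufficient condition for a crossover at infinite volume. We then let the background relax, and show that the thermal quarks gain more free energy at a suitable wall than the sigma field spends on building it. The system thus creates an inhomogeneous background by itself, and the effect does not decay with the volume. To our knowledge this has not been shown before for the FL model. The tools are known ones: interface free energies from scattering data \cite{Graham}, and solvable potentials of the Bargmann type \cite{Bargmann,Negaton}. The new steps are the construction of the wall and a bound on its thermal free energy by three logarithms. All numbers below are evaluations of explicit formulas, and no simulation is involved.

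Section II defines the grand potential and recalls the homogeneous transition. In section III we express the tension of a planar wall through its phase shift. Section IV contains the results, and section V summarizes them and lists what remains open. The large volume limits and the algebra of the solvable wall are given in two appendices.

\section{The model and the grand potential in a general background}
The FL Lagrangian is
\begin{equation}
{\cal L}=\bar\psi(i\gamma^\mu\partial_\mu-g\sigma)\psi+\frac12(\partial\sigma)^2-U(\sigma),\qquad
U(\sigma)=\frac a{2!}\sigma^2+\frac b{3!}\sigma^3+\frac c{4!}\sigma^4+B .
\end{equation}
By the standard parameters we mean those of Refs.~\cite{LSL,Zhou},
\begin{equation}
a=17.7\,{\rm fm}^{-2},\quad b=-1457.4\,{\rm fm}^{-1},\quad c=20000,\quad g=12.16,\quad N\equiv N_fN_c=6 .\label{par}
\end{equation}
A static background gives the quarks the mass $m(\vec r)=g\sigma(\vec r)$ and the Hamiltonian $H=\gamma^0(-i\vec\gamma\cdot\vec\nabla+m)$. We confine them to a sphere of radius $R$ and volume $V$ by the MIT condition $-i\vec\gamma\cdot\vec n\,\psi=\psi$. This is the boundary condition which the multiple reflection expansion approximates. As in Ref.~\cite{LSL}, the sigma field is classical, the chemical potential vanishes and the zero point energy is omitted. The grand potential density is then
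\begin{equation}
\Omega_R[\sigma,T]=\frac1V\int d^3r\left[\frac12(\nabla\sigma)^2+U(\sigma)\right]-\frac{NT}V\,{\rm Tr}\,L\!\left(\frac{|H|}T\right),\qquad L(y)=\log(1+e^{-y}).\label{Om}
\end{equation}
The trace includes every partial wave and every bound level. Expanding $L$ in exponentials gives the representation
\begin{equation}
TL\!\left(\frac{|E|}T\right)=\int_0^\infty dt\,\omega(t)e^{-tE^2},\qquad
\omega(t)=\frac1{\sqrt{4\pi t^3}}\sum_{n\ge1}(-1)^{n+1}e^{-n^2/4T^2t}.\label{heat}
\end{equation}
The series alternates with decreasing terms, so $0<\omega(t)<(4\pi t^3)^{-1/2}e^{-1/4T^2t}$.

For a constant field and $R\to\infty$, Eq.~(\ref{Om}) becomes $\Omega_0(\sigma,T)=U(\sigma)-P(g\sigma,T)$, with
\begin{equation}
P(m,T)=\frac{2NT}{\pi^2}\int_0^\infty dk\,k^2L\!\left(\frac{\sqrt{k^2+m^2}}T\right)=T^4\Phi\!\left(\frac{|m|}T\right),\qquad
\Phi(x)=\frac{2Nx^2}{\pi^2}\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2}K_2(nx).\label{P}
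\end{equation}
It is well known that the global minimum of $\Omega_0$ jumps at a temperature $T_c$ from a value $\sigma_+>0$ to zero \cite{LSL,Zhou}. With $M=g\sigma_+$ and $x=M/T_c$, the coexistence conditions are
\begin{equation}
B-U(\sigma_+)=T_c^4[\Phi(0)-\Phi(x)],\qquad \sigma_+U'(\sigma_+)=T_c^4\,x\Phi'(x).
\end{equation}
One has $\Phi(0)=7\pi^2/30$, and at $x=3.630$ one has $\Phi=0.4381$ and $x\Phi'=-1.102$. The conditions are thus solved by $\sigma_+=0.18184\,{\rm fm}^{-1}$ and $T_c=0.6091\,{\rm fm}^{-1}\approx120$ MeV, in agreement with Ref.~\cite{LSL}. From this homogeneous calculation we shall use only
\begin{equation}
0.1815\,{\rm fm}^{-1}\le\sigma_+\le0.1822\,{\rm fm}^{-1},\qquad M/T_c\le3.64 .\label{input}
\end{equation}

\section{The thermal quark system in the background of a wall}
By a wall we mean a continuous, piecewise smooth profile $m(z)$ which tends to $0$ for $z\to-\infty$ and to $M$ for $z\to+\infty$. The profile and its derivative are assumed to reach their limits exponentially fast. In such a background $H^2$ consists of two copies of each of the operators $k_\perp^2+h_\pm$, where
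\begin{equation}
h_\pm=-\partial_z^2+m^2\pm m'\ \ge0 .
\end{equation}
We subtract the bulk contribution of each half space and define
\begin{equation}
K(t)=\sum_\pm\int dz\left[e^{-th_\pm}(z,z)-\frac{e^{-tM^2\theta(z)}}{\sqrt{4\pi t}}\right].\label{K}
\end{equation}
By Eq.~(\ref{heat}) the free energy per area of the wall is $\Sigma=\Sigma_\sigma+\Sigma_q$, with
\begin{equation}
\Sigma_\sigma=\int dz\left[\frac12\sigma'^2+U(\sigma)-U(\sigma_+\theta(z))\right],\qquad
\Sigma_q=-N\int_0^\infty\frac{dt}{2\pi t}\,\omega(t)K(t).\label{Sig}
\end{equation}
At $T=T_c$ the sum does not depend on the position of the dividing plane. The interface tension is the infimum of $\Sigma$ over all walls, so any single wall gives an upper bound on it.

To compute $K$, let ${\rm Re}\,\kappa>0$ and $\nu=\sqrt{\kappa^2+M^2}$, and consider the one dimensional Dirac system
\begin{equation}
F'=mF+\kappa G,\qquad G'=-mG+\kappa F .\label{dirac}
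\end{equation}
It implies $h_+F=-\kappa^2F$ and $h_-G=-\kappa^2G$. The two Jost solutions are fixed by
\begin{equation}
(F_L,G_L)\sim e^{\kappa z}(1,1)\quad(z\to-\infty),\qquad
(F_R,G_R)\sim e^{-\nu z}\left(1,-\frac{\nu+M}\kappa\right)\quad(z\to+\infty).
\end{equation}
The Wronskian for $h_+$ is
\begin{equation}
W=F_L'F_R-F_LF_R'=\kappa(G_LF_R-F_LG_R).\label{W}
\end{equation}
For $h_-$, after normalizing $G_R$ to $e^{-\nu z}$, the Wronskian is $\kappa W/(\nu+M)$.

The diagonal of $(h_++\kappa^2)^{-1}$ is $F_LF_R/W$. Denoting $\partial/\partial\kappa^2$ by a dot, we have
\begin{equation}
F_LF_R=(\dot F_L'F_R-\dot F_LF_R')'=-(F_L'\dot F_R-F_L\dot F_R')' .
\end{equation}
We integrate the first form over $(-Z,0)$ and the second over $(0,Z)$. For large $Z$ this gives
\begin{equation}
\int_{-Z}^Zdz\,\frac{F_LF_R}W=\frac Z{2\kappa}+\frac Z{2\nu}+\frac{\dot W}W-\frac1{4\kappa^2}-\frac1{4\nu^2}+o(1).
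\end{equation}
The first two terms are the bulk terms subtracted in Eq.~(\ref{K}). Adding the corresponding result for $h_-$ yields
\begin{equation}
\int_0^\infty dt\,e^{-t\kappa^2}K(t)=\frac{d\log D}{d\kappa^2},\qquad
D(\kappa)=\frac{W^2}{4\nu(\nu+M)}=\frac{\kappa+\nu}{2\nu}A^2,\qquad A=\frac W{\kappa+\nu+M}.\label{D}
\end{equation}
Here we used $(\kappa+\nu+M)^2=2(\nu+M)(\kappa+\nu)$. Since $h_+\ge0$, the function $D$ has no zeros for ${\rm Re}\,\kappa>0$, and $D=1+O(1/\kappa)$ at infinity. It therefore obeys the dispersion relation
\begin{equation}
\log D(\kappa)=-\frac2\pi\int_0^\infty dy\,\frac{y\,\Delta(y)}{y^2+\kappa^2},\qquad \Delta(y)=\arg D(iy).\label{disp}
\end{equation}
The function $\Delta$ is the total phase shift of the wall at normal momentum $y$. Equations (\ref{D}) and (\ref{disp}) give $K(t)=(2t/\pi)\int dy\,y\Delta(y)e^{-ty^2}$, and hence
\begin{equation}
\Sigma_q=-\frac{NT}{\pi^2}\int_0^\infty dy\,y\,\Delta(y)\,L(y/T).\label{Sq}
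\end{equation}
The integral converges without any Born subtraction. The range $y<M$ describes totally reflected quarks, which in a finite well occupy the bound levels.

For a sharp step $A=1$, so that $\Delta=\theta(M-y)\arcsin(y/M)$ and
\begin{equation}
\Sigma_q^{\rm step}=-\frac{NT}{\pi^2}\int_0^Mdy\,y\arcsin\!\left(\frac yM\right)L(y/T)<0 .\label{step}
\end{equation}
The sign has a simple origin. Light quarks penetrate some distance into the massive phase and so gain phase space. The local approximation, which replaces the quark term by $-\int dz\,P(m(z),T)$, misses this effect.

Finally we connect $\Sigma$ with the sphere. We restrict the wall to $-l_1\le z\le l_2$ and continue it by reflection at both ends. This gives a continuous periodic background $\sigma_{l_1l_2}$ made of alternating layers of the two phases. Appendix A shows that there is a function $\bar\Omega(l_1,l_2,T)$, continuous in $T$, such that
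\begin{equation}
\limsup_{R\to\infty}\Omega_R[\sigma_{l_1l_2},T]\le\bar\Omega,\qquad
\limsup_{l_1,l_2\to\infty}\left[(l_1+l_2)\bar\Omega-l_1\Omega_0(0,T)-l_2\Omega_0(\sigma_+,T)\right]\le\Sigma .\label{stack}
\end{equation}

\section{Analytical results and discussions}
We begin with an imposed background. We write $\sigma=\bar\sigma+\tilde\sigma(\vec r)$, hold $\tilde\sigma$ fixed, and minimize over the order parameter $\bar\sigma$. The background may be any Lipschitz function of $\vec r/R$, or the Woods-Saxon well $\tilde\sigma=-\alpha/(1+e^{\beta(r-r_0)})$ with $\alpha$, $\beta$ and $r_0/R$ fixed. In both cases Appendix A gives
\begin{equation}
\Omega_\infty(\bar\sigma,T)\equiv\lim_{R\to\infty}\Omega_R[\bar\sigma+\tilde\sigma,T]=\langle\Omega_0(\bar\sigma+\tilde\sigma,T)\rangle,\label{weyl}
\end{equation}
where the brackets denote the limiting volume average. Since $U''$ is quadratic,
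\begin{equation}
\langle U''(\bar\sigma+\tilde\sigma)\rangle=U''(\bar\sigma+\langle\tilde\sigma\rangle)+\frac c2{\rm Var}\,\tilde\sigma\ge a-\frac{b^2}{2c}+\frac c2{\rm Var}\,\tilde\sigma .
\end{equation}
We differentiate Eq.~(\ref{P}) twice, integrate by parts, and drop the negative contribution from $k>|m|$. With $E=\sqrt{k^2+m^2}$ and $N=6$ this gives
\begin{equation}
\frac{\partial^2P}{\partial m^2}=\frac{12}{\pi^2}\int_0^\infty dk\,\frac{m^2-k^2}{E(e^{E/T}+1)}\le\frac8{\pi^2}m^2e^{-|m|/T}\le\frac{32\,T^2}{\pi^2e^2}<0.44\,T^2 .
\end{equation}
Therefore $\partial^2\Omega_\infty/\partial\bar\sigma^2>0$ for all $\bar\sigma$ whenever
\begin{equation}
\frac c2{\rm Var}\,\tilde\sigma>\frac{b^2}{2c}-a+0.44\,g^2T^2 .\label{cross}
\end{equation}
Under this condition the minimum is unique, and by the implicit function theorem it is a differentiable function of $T$. The jump is replaced by a crossover.

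The crossover example of Ref.~\cite{LSL} has $\alpha=0.26\,{\rm fm}^{-1}$ and $r_0/R=0.7$, so that ${\rm Var}\,\tilde\sigma=\alpha^2f(1-f)$ with $f=0.343$. The left side of Eq.~(\ref{cross}) is then $152.3\,{\rm fm}^{-2}$ and the right side is $35.4\,{\rm fm}^{-2}+65.1\,T^2$. The order parameter is thus continuous up to at least $260$ MeV, more than twice $T_c$, for every $\beta$ and at infinite volume. The mechanism is the averaging of $U$ over the background, and is related to the rounding of first order transitions by frozen inhomogeneities \cite{Imry}. It is absent from Ref.~\cite{LSL}, where the field energy of $\tilde\sigma$ is taken to be independent of $\bar\sigma$.

An imposed background is in general not an equilibrium state. We now come to the main result, in which nothing is imposed.

{\it For the standard parameters there is a wall with $\Sigma<-0.8\,{\rm MeV/fm^2}$ at $T=T_c$. Consequently there are a periodic background $\sigma_*$, an open interval of temperatures containing $T_c$, and a constant $\epsilon>0$ such that throughout this interval}
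\begin{equation}
\limsup_{R\to\infty}\Omega_R[\sigma_*,T]\le\min_\sigma\Omega_0(\sigma,T)-\epsilon .\label{main}
\end{equation}

To derive it we measure energies in units of $\tau=M/3.64$ and lengths in units of $1/\tau$. Then $M=3.64$, and Eq.~(\ref{input}) gives $T_c\ge1$. For $z\le0$ we take
\begin{equation}
m(z)=10\,\frac{\sinh\chi-\rho\cosh\chi}{\sinh^2\chi-\rho^2},\qquad \chi=\log8-5z,\qquad\rho=\frac7{16}-5z ,\label{left}
\end{equation}
which has $m(0)=79/56$. For $z\ge0$ we take
\begin{equation}
m(z)=M+p-q,\qquad p=5\tanh(5z+\zeta),\qquad q=M+\frac{25-M^2}{M+p}.\label{right}
\end{equation}
Continuity at $z=0$ fixes the constant $\zeta$, and gives $p_0\equiv p(0)=3.143036$ and $q_0\equiv q(0)=5.372322$. Coming from the massless side, this profile first dips to about $-M/7$ and then rises to $M$ over less than $1$ fm. Unlike a Woods-Saxon wall it is not monotonic. We include the dip because the reflected quarks have a positive scalar density in front of the wall, so that a negative mass there lowers their energy.

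On both half lines Eq.~(\ref{dirac}) has elementary solutions for every $\kappa$. They are given in Appendix B and lead to
\begin{equation}
W=\frac{(\nu+M)(\nu+p_0)Q_+(\kappa)+\kappa(\nu+q_0)Q_-(\kappa)}{(\nu+5)(\kappa+\frac52)^2},\qquad
Q_+=\kappa^2+\frac{81}{14}\kappa+5,\qquad Q_-=\kappa^2+\frac{35}8\kappa+\frac{125}{16}.\label{Wex}
\end{equation}
It is also shown there that $\Delta(y)\ge0$ for all $y$. Since $TL(y/T)$ increases with $T$, we may set $T=1$ in Eq.~(\ref{Sq}) and replace $L$ by any smaller function. The result is an upper bound on $\Sigma_q$.

We choose a rational function, so that the integral can be done by Eq.~(\ref{disp}). With $u=e^{-y}$ and $\log(1+u)\ge2u/(2+u)$ we first obtain
\begin{equation}
L(y)\cosh y\ge\frac{1+u^2}{2+u}=(2+u)+\frac5{2+u}-4\ge2\sqrt5-4\equiv C_0 .\label{L1}
\end{equation}
Next, the Taylor coefficients of $(1-y^2/56)\cosh y$ are nonpositive from order $y^8$ on. Hence
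\begin{align}
\left(1-\frac{y^2}{56}\right)\cosh y&\le1+\frac{27}{56}y^2+\frac{11}{336}y^4+\frac{13}{20160}y^6\nonumber\\
&\le1+\frac{29}{60}y^2+\frac7{200}y^4+\frac1{1500}y^6=\frac{(y^2+\frac52)(y^2+20)(y^2+30)}{1500}.\label{L2}
\end{align}
Combining Eqs.~(\ref{L1}) and (\ref{L2}), we have for all $y\ge0$
\begin{equation}
L(y)\ge C_0\,\frac{1500\,(1-y^2/56)}{(y^2+\frac52)(y^2+20)(y^2+30)}=C_0\sum_{j=1}^3\frac{c_j}{y^2+\kappa_j^2}.
\end{equation}
The poles and residues are listed in Table \ref{tab1}, together with the values of $D$ from Eqs.~(\ref{D}) and (\ref{Wex}). They give $\sum_jc_j\log D(\kappa_j)<-0.8407$. By Eqs.~(\ref{disp}) and (\ref{Sq}),
\begin{equation}
\Sigma_q\le\frac{NC_0}{2\pi}\sum_{j=1}^3c_j\log D(\kappa_j)<-0.45085\times0.8407<-0.379 .\label{Sqb}
\end{equation}

\begin{table}[htbp]
\caption{The three values of $D$ which bound the quark free energy of the wall.}\label{tab1}
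\begin{ruledtabular}
\begin{tabular}{cccccc}
$\kappa_j^2$&$c_j$&$\nu$&$W$&$D$&$\log D$\\ \hline
$5/2$&$1755/539$&3.968577&7.73398&0.495231&$-0.702730$\\
$20$&$-570/49$&5.766247&12.65583&0.738264&$-0.303454$\\
$30$&$645/77$&6.576443&14.47730&0.779874&$-0.248623$
\end{tabular}
\end{ruledtabular}
\end{table}

The sigma field part is
\begin{equation}
\Sigma_\sigma=\frac1{2g^2}\int dz\,m'^2+u_2I_2+u_3I_3+u_4I_4,\qquad I_n=\int dz\,[m^n-M^n\theta(z)],\label{Ss}
\end{equation}
where $u_2=a/(2g^2\tau^2)$, $u_3=b/(6g^3\tau)$ and $u_4=c/(24g^4)$. Equation (\ref{input}) places $\tau$ between $0.6063$ and $0.6087\,{\rm fm}^{-1}$, so that
\begin{equation}
\frac1{2g^2}<0.003382,\qquad u_2>0.1615,\qquad-0.2229<u_3<0,\qquad u_4>0.038113 .
\end{equation}
The integrals are derived in Appendix B and collected in Table \ref{tab2}. They give
\begin{equation}
\Sigma_\sigma<0.003382\times44.53-0.1615\times1.3239+0.2229\times7.0111-0.038113\times29.92<0.360 .\label{Ssb}
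\end{equation}

\begin{table}[htbp]
\caption{The integrals which enter the sigma field energy of the wall.}\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&$\int m'^2$&$I_2$&$I_3$&$I_4$\\ \hline
$z<0$&$\le22.194$&$9/56$&$\ge0$&$\le0.11$\\
$z>0$&$22.326$&$-1.48464$&$-7.01102$&$-30.033$\\
total&$\le44.53$&$\le-1.3239$&$\ge-7.0111$&$\le-29.92$
\end{tabular}
\end{ruledtabular}
\end{table}

Adding Eqs.~(\ref{Sqb}) and (\ref{Ssb}) and restoring the units, we find
\begin{equation}
\Sigma<-0.019\,\tau^3<-0.8\ {\rm MeV/fm^2}.\label{neg}
\end{equation}
At $T_c$ both $\Omega_0(0,T_c)$ and $\Omega_0(\sigma_+,T_c)$ equal $\min_\sigma\Omega_0$. By Eq.~(\ref{stack}) we can therefore fix $l_1$ and $l_2$ so large that
\begin{equation}
\bar\Omega(l_1,l_2,T_c)\le\min_\sigma\Omega_0(\sigma,T_c)-\frac{|\Sigma|}{2(l_1+l_2)} .
\end{equation}
Both $\bar\Omega$ and $\min_\sigma\Omega_0$ are continuous in $T$. Equation (\ref{main}) then holds near $T_c$ with $\sigma_*=\sigma_{l_1l_2}$ and $\epsilon=|\Sigma|/[4(l_1+l_2)]$. This completes the derivation.

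Let us see what this means for the phase transition. In the whole interval neither homogeneous phase is the equilibrium state of a large system, so the jump from one to the other at $T_c$ only compares two states which are not in equilibrium. By Eq.~(\ref{weyl}), a background which varies only on the scale $R$ cannot go below $\min_\sigma\Omega_0$ either. The gain comes from structure on a scale independent of the volume. Moreover the ratio $l_1/l_2$ is free, so the volume average of the layered background can be given any value between $0$ and $\sigma_+$. If at $T_c$ one minimizes over all backgrounds with a given average, the potential therefore lies strictly below the common value of the two homogeneous phases in this entire range. This is the range in which the homogeneous calculation has its barrier.

Finally we show that the effect is not special to the parameters (\ref{par}). Take any $N$ and any continuous potential for which $\sigma=0$ and some $\sigma_+>0$ are coexisting global minima of $\Omega_0$ at a temperature $T_c>0$. We increase $g$ while keeping $U$ fixed as a function of $m=g\sigma$. This leaves $T_c$, $M$ and all homogeneous thermodynamics unchanged. Let $m$ rise linearly from $0$ at $z=-l$ to $M$ at $z=0$. For $\kappa=iy$ the $\kappa$ terms of Eq.~(\ref{dirac}) generate a unitary evolution. The Dyson series then shows that $(F_L,G_L)$ at $z=0$ differs from $(1,1)$ by at most $\sqrt2(e^{Ml/2}-1)$ in norm. With $w=M/(\kappa+\nu)$, which obeys $|w|\le1$, we have
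\begin{equation}
A=\frac{1+w}2F_L(0)+\frac{1-w}2G_L(0),\qquad|A-1|\le\sqrt2\,(e^{Ml/2}-1).
\end{equation}
The bound is uniform in $y$, so $\Sigma_q=\Sigma_q^{\rm step}+O(l)$. Also $\Sigma_\sigma=M^2/(2g^2l)+O(l)$. The choice $l=1/(gM)$ gives $\Sigma=\Sigma_q^{\rm step}+O(1/g)$, which is negative for large $g$ by Eq.~(\ref{step}). Thus Eq.~(\ref{main}) holds in every such model above a finite coupling. For the standard potential, where only the first term of Eq.~(\ref{Ss}) changes with $g$, our bounds show that $g\ge11.5$ is sufficient.

\section{Summary and outlook}
We have studied the FL model in an inhomogeneous background with the complete thermal quark spectrum. An imposed background which satisfies Eq.~(\ref{cross}) gives a crossover even at infinite volume. When the background is free to adjust, the interface tension at the homogeneous critical temperature is negative for the standard parameters, and the direct first order transition is preempted by an inhomogeneous state. The influence of the background found in Ref.~\cite{LSL} was of order $1/R^3$ and had to be put in by hand. The effect found here is spontaneous and survives the thermodynamic limit.

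Several questions are not settled here. Our statements concern large spheres, and we have not determined the order of the transition at $R=3$ fm. The layered background is only a trial state, and curved walls \cite{MS} may lie lower. We have not determined the width of the inhomogeneous interval, which may be small, nor the order of the transitions at its ends. Finally, the results belong to the MFA without the Dirac sea. The vacuum term is known to affect both homogeneous transitions \cite{Skokov} and inhomogeneous phases \cite{Carignano}, and it could change the sign of the tension. It would be useful to repeat the calculation with this term, for which the function $D$ contains the necessary scattering data, and to extend it to chiral models at finite density.

\appendix
\section{The large volume limits}
We use the min-max principle, Dirichlet-Neumann bracketing and the Feynman-Kac formula in their standard forms \cite{RS}. For spinors obeying the MIT condition, integration by parts gives
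\begin{equation}
\|H\psi\|^2=\int d^3r\left[|\nabla\psi|^2+\psi^\dagger(m^2+i\vec\gamma\cdot\vec\nabla m)\psi\right]+\oint dS\left(m+\frac1R\right)|\psi|^2 .\label{form}
\end{equation}
For constant $m$ this identity is given in Ref.~\cite{ALR}. The term with $\vec\nabla m$ comes from the derivative acting on the mass.

Equation (\ref{weyl}) is the usual Weyl limit. We cut the sphere into cubes of side $l$ and a boundary layer of thickness of order $l$. Dirichlet and Neumann conditions on the cuts bound ${\rm Tr}\,e^{-tH^2}$ from below and from above. Since $m$ and $\nabla m$ are bounded uniformly in $R$, the surface term is controlled by half the gradient term in the layer plus a constant times the norm. The layer therefore contributes $O(R^2)$ at fixed $l$ and $t$. In all but a vanishing fraction of the cubes, $\nabla m\to0$ uniformly as $R\to\infty$. Letting first $R$ and then $l$ go to infinity gives
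\begin{equation}
V^{-1}{\rm Tr}\,e^{-tH^2}\to4(4\pi t)^{-3/2}\langle e^{-tm^2}\rangle .
\end{equation}
The same cuts bound the left side by $Ct^{-3/2}$ for $t\le1$, and by monotonicity it is bounded for $t\ge1$. We may thus integrate against $\omega(t)$. The gradient energy per volume tends to zero, and Eq.~(\ref{weyl}) follows.

For Eq.~(\ref{stack}), let $k(t,z)=\sum_\pm e^{-th_\pm}(z,z)$ be the heat kernel of the periodic profile on the whole line. A reflection exchanges $h_+$ and $h_-$, so the mean $\bar k(t)$ equals the average over $(-l_1,l_2)$. We define
\begin{equation}
\bar\Omega=\frac1{l_1+l_2}\int_{-l_1}^{l_2}dz\left[\frac12\sigma'^2+U(\sigma)\right]-N\int_0^\infty\frac{dt}{2\pi t}\,\omega(t)\bar k(t).
\end{equation}
The function $\bar k$ is decreasing and is $O(t^{-1/2})$ at small $t$, so $\bar\Omega$ is finite and continuous in $T$. Restricting the form (\ref{form}) to spinors which vanish on the sphere lowers ${\rm Tr}\,e^{-tH^2}$ and leaves four scalar Dirichlet problems. By the Feynman-Kac formula, their kernels approach those of the whole space uniformly at points farther than $\sqrt R$ from the boundary. Hence $\liminf V^{-1}{\rm Tr}\,e^{-tH^2}\ge\bar k(t)/2\pi t$. Since $\omega>0$, Fatou's lemma gives the first inequality in Eq.~(\ref{stack}).

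For the second inequality we consider
\begin{equation}
K_{l_1l_2}(t)=\int_{-l_1}^{l_2}dz\left[k(t,z)-\frac{2e^{-tM^2\theta(z)}}{\sqrt{4\pi t}}\right].
\end{equation}
Within a distance $|z|/2$ of a point $z$ in this interval, the potentials differ from $M^2\theta(z)$ by an amount exponentially small in $|z|$. A Brownian bridge leaves this neighborhood only with Gaussian probability. At fixed $t$ the integrand therefore decays exponentially in $|z|$, uniformly in $l_1$ and $l_2$. It converges pointwise to the integrand of Eq.~(\ref{K}), and so $K_{l_1l_2}(t)\to K(t)$.

We also need a lower bound for all $t$. Dirichlet conditions at $-l_1$, $0$ and $l_2$ lower the kernel. On each of the two intervals, of length $l$, the potential is $V_0+\delta V$, with $V_0=0$ or $M^2$ and $\int|\delta V|\le C$. The expectation of $\delta V$ in any sine mode is at most $2C/l$. By Jensen's inequality the Dirichlet trace is at least
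\begin{equation}
e^{-tV_0}e^{-2Ct/l}\sum_{n\ge1}e^{-t\pi^2n^2/l^2}\ge e^{-tV_0}\left(\frac{l-2Ct}{\sqrt{4\pi t}}-1\right).
\end{equation}
Thus $K_{l_1l_2}(t)\ge-C'(1+\sqrt t)$, and this bound is integrable against $\omega(t)/t$. By Fatou's lemma the upper limit of the quark contribution is at most $\Sigma_q$. The sigma contribution converges to $\Sigma_\sigma$, which proves the second inequality.

\section{Derivations for the solvable wall}
The profile (\ref{right}) is a Darboux transform of a constant mass \cite{Bargmann}, and the profile (\ref{left}) is of the double pole, or negaton, type \cite{Negaton}. We verify directly the properties that we need.

For $z\le0$ define
\begin{equation}
\xi_\pm=5\,\frac{\cosh\chi\pm1}{\sinh\chi\pm\rho},\qquad\eta_\pm=\frac{25}4\,\frac{\sinh\chi\mp\rho}{\sinh\chi\pm\rho}.
\end{equation}
These functions are regular because $\sinh\chi>\chi>\rho>0$. Using $\chi'=\rho'=-5$ one finds
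\begin{equation}
m=\xi_+-\xi_-,\qquad\eta_\pm'=\pm m\eta_\pm,\qquad\xi_\pm'=\xi_\pm^2-2\eta_\pm-\frac{25}2,\qquad\xi_+\xi_-=\eta_++\eta_-+\frac{25}2 .\label{idL}
\end{equation}
For $z\ge0$ let $\delta=M-m=q-p$. Equation (\ref{right}) gives
\begin{equation}
p'=\delta(M+p),\qquad q'=\delta(M-q).\label{idR}
\end{equation}
The Jost solutions are
\begin{align}
(F_L,G_L)&=\frac{e^{\kappa z}}{(\kappa+\frac52)^2}\left(\kappa^2+\xi_+\kappa+\eta_+,\ \kappa^2+\xi_-\kappa+\eta_-\right),&&z\le0,\\
(F_R,G_R)&=\frac{e^{-\nu z}}{\nu+5}\left(\nu+q,\ -\frac{\nu+M}\kappa(\nu+p)\right),&&z\ge0 .
\end{align}
Indeed, when they are inserted in Eq.~(\ref{dirac}), the coefficient of each power of $\kappa$ vanishes by Eq.~(\ref{idL}), and that of each power of $\nu$ by Eq.~(\ref{idR}). The normalization is correct because $\xi_\pm\to5$ and $\eta_\pm\to25/4$ at $-\infty$, and $p,q\to5$ at $+\infty$. At $z=0$ we have $\sinh\chi=63/16$ and $\cosh\chi=65/16$. This gives $\xi_+=81/14$, $\xi_-=35/8$, $\eta_+=5$ and $\eta_-=125/16$, and Eq.~(\ref{W}) becomes Eq.~(\ref{Wex}).

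Next we show that $\Delta\ge0$. Write $Q_\pm(iy)(\frac52-iy)^2=X_\pm+iyY_\pm$, where
\begin{equation}
X_+=y^4+\frac{495}{28}y^2+\frac{125}4,\quad Y_+=\frac{625}{56}-\frac{11}{14}y^2,\quad
X_-=y^4+\frac{125}{16}y^2+\frac{3125}{64},\quad Y_-=\frac58y^2-\frac{375}{32}.
\end{equation}
For $0<y<M$ the number $\nu$ is positive and $\Delta=2\arg W$, with $\arg W=0$ at $y=0$. Up to a positive factor, ${\rm Im}\,W$ equals $(\nu+M)(\nu+p_0)Y_++(\nu+q_0)X_-$. Both terms are positive, since $M^2<625/44$. Hence $\Delta>0$ in this range.

For $y>M$ we put $\nu=ik$ and $v=M/(y+k)$, so that $y=k+Mv$ and $0<vy\le M$. Now $\Delta=2\arg A$, with $\arg A\to0$ at infinity. Equation (\ref{Wex}) gives
\begin{align}
2(25+k^2)\left(y^2+\tfrac{25}4\right)^2{\rm Im}\,A
&={\rm Im}\left\{(5-ik)\left[(1-iv)(p_0+ik)(X_++iyY_+)+(1+iv)(q_0+ik)(X_-+iyY_-)\right]\right\}\nonumber\\
&=ye_1+ve_2+ke_3+kvy\,e_4\nonumber\\
&=v(e_2+Me_1)+k(e_1+e_3+vy\,e_4).
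\end{align}
With $y^2=k^2+M^2$, and with the coefficients rounded, the four polynomials are
\begin{align}
e_1&=(5p_0+k^2)Y_++(5q_0+k^2)Y_-=-0.161k^4+1.75k^2-80.6,\nonumber\\
e_2&=(5q_0+k^2)X_--(5p_0+k^2)X_+=1.280k^4+114.3k^2+1877,\nonumber\\
e_3&=(5-p_0)X_++(5-q_0)X_-=1.485k^4+69.3k^2+697,\nonumber\\
e_4&=(5-p_0)Y_+-(5-q_0)Y_-=-1.226k^2+0.11 .
\end{align}
It follows that $e_2+Me_1>0.6k^4+120k^2+1500$ and $e_1+e_3+vy\,e_4>1.3k^4+66k^2+600$. Thus ${\rm Im}\,A>0$ for all $y>M$, and again $\Delta>0$.

It remains to derive Table \ref{tab2}. For $z>0$, Eqs.~(\ref{right}) and (\ref{idR}) give $\delta'=-s\delta$, where $s=p+q=\sqrt{\delta^2-4M\delta+100}$. At $z=0$ we have $\delta_0=M-79/56=2.2292857$ and $s_0=8.5153576$, which also determine $p_0$ and $q_0$. Let
\begin{equation}
J_n=\int_0^\infty dz\,\delta^n=\int_0^{\delta_0}d\delta\,\frac{\delta^{n-1}}s .
\end{equation}
Equation (\ref{idR}) gives $J_1=\log[(M+5)/(M+p_0)]=0.2419778$. Integrating the $\delta$ derivatives of $s$, $\delta s$ and $\delta^2s$ gives
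\begin{equation}
s_0-10=J_2-2MJ_1,\qquad\delta_0s_0=2J_3-6MJ_2+100J_1,\qquad\delta_0^2s_0=3J_4-10MJ_3+200J_2 .
\end{equation}
Hence $J_2=0.276956$, $J_3=0.417052$ and $J_4=0.7028$. The second row of the table follows from $\int m'^2=J_4-4MJ_3+100J_2$ and from the binomial expansion of $(M-\delta)^n$.

For $z<0$, Eq.~(\ref{idL}) implies $m^2\pm m'=2\xi_\pm'$ and $(m\eta_+)'=2\eta_+\xi_+'$. Therefore
\begin{equation}
m^2=(\xi_++\xi_-)',\qquad m'^2+m^4=\left(\frac43\xi_+^3-50\xi_+-4m\eta_+-\frac23m^3\right)' .
\end{equation}
These give $\int m^2=9/56$ and $\int m'^2\le\int(m'^2+m^4)=22.1935$. For the remaining two integrals we put $\ell=-5z$ and $\varepsilon=e^{-\ell}/8$, and compare $m$ with $m_1=\frac52(\frac9{16}-\ell)e^{-\ell}$. From Eq.~(\ref{left}),
\begin{equation}
m-m_1=20\varepsilon^3\,\frac{1-3\rho+4\rho^2-4\rho^3-\varepsilon^2(1-\rho)}{(1-\varepsilon^2)^2-4\rho^2\varepsilon^2}.
\end{equation}
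The denominator exceeds $0.94$, because $\varepsilon\le1/8$ and $\rho\varepsilon\le e^{-9/16}/8$. The modulus of the numerator is at most $0.13+1.82\ell+1.25\ell^2+4\ell^3$. Using $\ell^ne^{-3\ell}\le(n/3e)^n$ we obtain
\begin{equation}
|m-m_1|\le\frac{20}{512}\times\frac{0.63}{0.94}<0.027 .
\end{equation}
Elementary integration gives $\int m_1^2=0.1587$, $\int m_1^3=0.0149$ and $\int m_1^4=0.0825$, and $|m_1|\le45/32$. Thus $\int(m^2+m_1^2)<0.32$ and $|m|+|m_1|<2.84$. Factoring $m^3-m_1^3$ and $m^4-m_1^4$, we find
\begin{equation}
\int m^3\ge0.0149-0.027\times\tfrac32\times0.32>0,\qquad
\int m^4\le0.0826+0.027\times2.84\times0.32<0.11 ,
\end{equation}
which completes the first row of the table.

\begin{thebibliography}{99}
\bibitem{Nickel} D. Nickel, arXiv:0906.5295.
\bibitem{Buballa} M. Buballa and S. Carignano, Prog. Part. Nucl. Phys. {\bf 81}, 39 (2015).
\bibitem{FL} R. Friedberg and T. D. Lee, Phys. Rev. D {\bf 15}, 1694 (1977); {\bf 16}, 1096 (1977).
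\bibitem{LSL} X. Li, S. Shu and J.-R. Li, arXiv:2108.12325.
\bibitem{MRE} R. Balian and C. Bloch, Ann. Phys. (N.Y.) {\bf 60}, 401 (1970); J. Madsen, arXiv:hep-ph/9407314.
\bibitem{Phase} J. Schwinger, Phys. Rev. {\bf 94}, 1362 (1954); E. Farhi, N. Graham, P. Haagensen and R. L. Jaffe, Phys. Lett. B {\bf 427}, 334 (1998).
\bibitem{Zhou} S. Zhou, S. Shu and H. Mao, arXiv:2006.08298.
\bibitem{Palhares} L. F. Palhares and E. S. Fraga, arXiv:1006.2357.
\bibitem{MS} I. Mardor and B. Svetitsky, Phys. Rev. D {\bf 44}, 878 (1991).
\bibitem{Lana} G. Lana and B. Svetitsky, Phys. Lett. B {\bf 285}, 251 (1992); G. Lana, arXiv:hep-ph/9307341.
\bibitem{Neergaard} G. Neergaard and J. Madsen, Phys. Rev. D {\bf 60}, 054011 (1999).
\bibitem{GL} See the article at doi:10.1007/BF01598978.
\bibitem{Bugaev} K. A. Bugaev, arXiv:0707.2263.
\bibitem{Graham} N. Graham, R. L. Jaffe, M. Quandt and H. Weigel, Phys. Rev. Lett. {\bf 87}, 131601 (2001); N. Graham, arXiv:hep-th/0112148.
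\bibitem{Bargmann} V. Bargmann, Rev. Mod. Phys. {\bf 21}, 488 (1949); F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. {\bf 251}, 267 (1995).
\bibitem{Negaton} C. Rasinariu, U. Sukhatme and A. Khare, J. Phys. A {\bf 29}, 1803 (1996).
\bibitem{Imry} Y. Imry and M. Wortis, Phys. Rev. B {\bf 19}, 3580 (1979).
\bibitem{Skokov} V. Skokov, B. Friman, E. Nakano, K. Redlich and B.-J. Schaefer, Phys. Rev. D {\bf 82}, 034029 (2010).
\bibitem{Carignano} S. Carignano, M. Buballa and B.-J. Schaefer, arXiv:1404.0057.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, 1978); B. Simon, {\it Functional Integration and Quantum Physics} (Academic Press, 1979).
\bibitem{ALR} N. Arrizabalaga, L. Le Treust and N. Raymond, Commun. Math. Phys. {\bf 354}, 641 (2017).
\end{thebibliography}

\end{document}
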